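\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
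\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\Kvs}{K_v^{\mathrm s}}
\newcommand{\Fs}{F^{\mathrm s}}

\begin{document}

\title[A norm identity for the Cassels--Tate pairing]{A norm identity and the explicit Cassels--Tate pairing in characteristic \texorpdfstring{$2$}{2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an ordinary elliptic curve with a rational point of order $2$ over a global field $K$ of characteristic $2$,
and let $\varphi$ be the quotient by that point. A.~Shukla has expressed the Cassels--Tate pairing on
$\Sha(E/K)[\varphi]$ through local Artin--Schreier symbols. We give a short proof of this theorem, with no additional
hypothesis. We keep Shukla's global cocycle and replace the local part of the proof by an explicit factorisation of one
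rational function, so that integral models and purity for the Brauer group are not needed. The same factorisation gives
the Weil-pairing form of the formula without any further cochain computation, and hence the equality with Kramer's
pairing. It also shows that the two formulas agree at each place, which had been left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $E$ be an elliptic curve over a global field $K$. The pairing
\[
\langle\ ,\ \rangle\colon\Sha(E/K)\times\Sha(E/K)\longrightarrow\Q/\Z
\]
of Cassels \cite{Ca} and Tate \cite{Ta} detects Selmer classes that do not come from rational points, and it is
therefore useful to have it as a sum of local symbols. Over number fields such expressions were found by Cassels
\cite{Ca98} for multiplication by $2$ (see also \cite{FSS}), by Fisher \cite{Fi} for curves with a $2$-isogeny, and by
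van Beek and Fisher \cite{BF} for $3$-isogenies. In characteristic $2$, Kramer \cite{Kr} defined an explicit alternating
form on the Selmer group of the Verschiebung. Shukla \cite{Sh} recently computed the Cassels--Tate pairing on this group
and, by a second and longer computation, identified it with Kramer's form. In this article both results are obtained
from one elementary identity.

\medskip\noindent\textbf{Which pairing.} As in \cite{Sh}, we work with the homogeneous-space definition of Poonen and
Stoll \cite[\S3.1]{PS}, recalled in Definition~\ref{def:PS}.

\subsection{Setting and main result}
From now on the global field $K$ has characteristic $2$. Fix $a_2\in K$ and $b\in K^\times$, and consider
\[
E\colon\ y^2+xy=x^3+a_2x^2+b^2,\qquad E'\colon\ y^2+xy=x^3+a_2x^2+b .
\]
The point $T=(0,b)$ of $E$ has order $2$, and all ordinary curves with a rational point of order $2$ arise in this way
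\cite[Appendix~A]{Si}. The Verschiebung $\varphi\colon E\to E'$ is the separable isogeny with kernel $\{O,T\}=\Z/2$
written out in \S\ref{subsec:curves}; its first coordinate is $x+b/x$. We denote its Kummer map over a field
$F\supseteq K$ by $\delta_\varphi\colon E'(F)\to H^1(F,\Z/2)$. The Selmer group $\Sel^\varphi(E/K)$ consists of the
$\chi\in H^1(K,\Z/2)$ with $\chi_v\in\delta_\varphi(E'(K_v))$ at every place $v$. Sending $\chi$ to the class
$\iota(\chi)$ of $\sigma\mapsto\chi(\sigma)T$ maps it onto $\Sha(E/K)[\varphi]$. Finally, $(\chi,u)$ is the Brauer class
of the cyclic algebra (\S\ref{subsec:symbols}).

\begin{theorem}[{\cite[Thm.~1.1]{Sh}}]\label{thm:main}
Let $\chi,\chi'\in\Sel^\varphi(E/K)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Some $\beta\in\Ks{}^\times$ satisfies $\sigma\beta=\beta$ whenever $\chi'(\sigma)=0$ and $\sigma\beta=b/\beta$
whenever $\chi'(\sigma)=1$. For any such $\beta$, the element $t=\beta+b/\beta$ lies in $K$.
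\item At each place $v$ there are points $R_v\in E'(K_v)\smallsetminus\{O\}$ with $\delta_\varphi(R_v)=\chi_v$ and
$x(R_v)\neq t$. For any such points, and any Artin--Schreier representatives $\alpha_v,\alpha'_v\in K_v$ of
$\chi_v,\chi'_v$, we have in $\frac12\Z/\Z\simeq\F_2$
\[
\begin{aligned}
\langle\iota(\chi),\iota(\chi')\rangle&=\sum_v\inv_v\bigl(\chi_v+\chi'_v,\ x(R_v)+t\bigr)\\
&=\sum_v\Tr_{k_v/\F_2}\Res_v\Bigl((\alpha_v+\alpha'_v)\,\frac{d(x(R_v)+t)}{x(R_v)+t}\Bigr).
\end{aligned}
\]
The summand at $v$ is the same for all choices of $R_v$, and it is zero for all but finitely many $v$.
\end{enumerate}
\end{theorem}

For $\chi'\neq0$ the condition in (a) says that $\beta$ is an element of norm $b$ in the quadratic field of $\chi'$, and
$t$ is its trace. For $\chi'=0$ it says that $\beta\in K^\times$.

\subsection{The idea of the proof}
Put $\psi=\chi+\chi'$, $s=x+b/x$ and $f=s+t$. Following \cite{Sh}, we compute the pairing from the algebra $(\psi,f)$ on
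the torsor of $\iota(\chi)$. Over each $K_v$ this algebra becomes constant, and the task is to find the constant. We do
so by writing $f$ as a constant times a norm.

In terms of the slope $\theta=(y+b)/x$, the curve $E$ is $\theta^2+\theta=s+a_2$, and translation by $T$ is
$\tau\colon(x,\theta)\mapsto(b/x,\theta+1)$. Take a local point on the \emph{other} torsor, that of $\iota(\chi')$, and
let $\xi,\theta',s'$ be the values of $x,\theta,s$ there. The norms of $\theta+\theta'$, $x+\beta$ and $x+\xi$ under $\tau$
are $s+s'$, $\beta f$ and $\xi(s+s')$. The factor $s+s'$ thus cancels, and
\[
z=\Bigl(\xi+\frac b\beta\Bigr)(\theta+\theta')\,\frac{x+\beta}{x+\xi}
\qquad\text{satisfies}\qquad z\cdot\tau z=gf,\qquad g=\beta\xi+\frac{b^2}{\beta\xi}\in K_v .
\]
The constant factor of $z$ is chosen to make $z$ and $\tau z$ Galois conjugates. Read in the function field, this
identity gives the local class. Read at a local point, it shows that this class is the summand of
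Theorem~\ref{thm:main}. Finiteness then comes from the remark that if $\chi_v$ and $\chi'_v$ are unramified, one of
$\chi_v,\chi'_v,\psi_v$ is zero.

\subsection{The Weil-pairing form and Kramer's pairing}
The constant $g$ does not involve $\chi$, and so the proof yields a second formula. Define
$\kappa\colon E(\Kvs)\to\Kvs{}^\times/\Kvs{}^{\times2}$ by $\kappa(O)=1$, $\kappa(T)=[b]$, and $\kappa(P)=[x(P)]$
otherwise.

\begin{theorem}\label{thm:W}
Keep the notation of Theorem~\ref{thm:main}. For each $v$ let $P'_v\in E(\Kvs)$ lie above a point of $E'(K_v)$ with
Kummer class $\chi'_v$. Exactly one class $g_v\in K_v^\times/K_v^{\times2}$ maps to $[\beta]\kappa(P'_v)^{-1}$, and
\[
\bigl(\chi_v+\chi'_v,\ x(R_v)+t\bigr)=(\chi_v,g_v)\quad\text{in }\Br K_v .
\]
In particular $\langle\iota(\chi),\iota(\chi')\rangle=\sum_v\inv_v(\chi_v,g_v)$.
\end{theorem}

The last formula is \cite[Thm.~7.4]{Sh}. The equality of the individual terms is proved in \cite[Rem.~7.8]{Sh} when
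$\chi'_v=0$, and is left open there in general. In \cite[\S7.3]{Sh} the classes $g_v$ are interpreted in flat cohomology,
which turns the sum into the Weil-pairing definition; we neither use nor reprove that interpretation.

\begin{corollary}[{\cite[Cor.~1.3]{Sh}}]\label{cor:kramer}
Kramer's form satisfies $U_\alpha(\chi,\chi')=\langle\iota(\chi),\iota(\chi')\rangle$ for all
$\chi,\chi'\in\Sel^\varphi(E/K)$.
\end{corollary}

\subsection{What is new, and relation to earlier work}
The only earlier proof of Theorem~\ref{thm:main} known to us is Shukla's, and its global half is retained here. The
argument for (a) is that of \cite[Lemma~5.1]{Sh}, after \cite[Lemma~3.2]{Kr}. The divisor cochain and the cocycle in
Step~1 of \S\ref{subsec:proof} are those of \cite[\S5.3]{Sh}, with a shorter verification.

What is new is the factorisation (Proposition~\ref{prop:norm}) and the local argument built on it. For
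Theorem~\ref{thm:main} they replace the evaluation lemma \cite[Lemma~4.3(b)]{Sh}, which rests on Shapiro's lemma for the
divisors of a regular local ring, and the finiteness proof \cite[Lemmas~5.7, 5.8]{Sh}, which uses the N\'eron mapping
property, Azumaya algebras and purity for the Brauer group in dimension two. For Theorem~\ref{thm:W} they replace the
computation of \cite[\S7.2]{Sh}, which requires a second global lift, the trivialisation of a $3$-cocycle and two tables
of cochain identities.

Several ingredients of $z$ have appeared before. The slope $\theta$ is the usual coordinate in descent by $2$-isogeny,
and the norm of $\theta+\theta'$ expresses the classical relation $[a,a)=0$ for the Artin--Schreier symbol. The norm of
$x+\beta$ is used in \cite[Rem.~7.8]{Sh} to obtain our \eqref{eq:split}. The values of $(\theta+\theta')/(x+\xi)$ are the
elements $w$ of the addition formula \cite[Lemma~3.2(E5)]{Sh}, and $g_v$ is written as a trace in
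\cite[Lemma~7.7]{Sh}. No result of \cite{Sh} is assumed below.

\subsection{Organisation}
Sections~\ref{sec:notation}--\ref{sec:pairing} contain the definitions, two short lemmas and the three standard facts on
Brauer groups that we quote. Theorem~\ref{thm:main} is proved in \S\ref{sec:main}. Theorem~\ref{thm:W} and
Corollary~\ref{cor:kramer} are deduced in \S\ref{sec:W}.

\section{Notation and conventions}\label{sec:notation}
A field $F$ has separable closure $\Fs$ and absolute Galois group $G_F$. For a place $v$ of $K$ we write $K_v$ for the
completion and $k_v$ for the residue field, and we fix an embedding $\Ks\subseteq\Kvs$, so that
$G_v:=G_{K_v}\subseteq G_K$. A subscript $v$ on a cochain denotes restriction to $G_v$. A \emph{character} is a
continuous homomorphism to $\Z/2$; when used as exponents or coefficients, its values are the integers $0$ and $1$. With
$\wp(w)=w^2+w$, an element $\alpha\in F$ \emph{represents} the character $\sigma\mapsto\sigma w-w$, where
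$\wp(w)=\alpha$. Cochains are continuous, and the coboundary of a multiplicative $1$-cochain $m$ is
$(\sigma,\rho)\mapsto\sigma(m_\rho)\,m_{\sigma\rho}^{-1}\,m_\sigma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The curves and the isogeny}\label{subsec:curves}
Let $\tau$ be translation by $T$, acting on the points, divisors and functions of $E$. It is an involution defined over
$K$. Put
\[
D=(T)-(O),\qquad s=x+b/x,\qquad\theta=(y+b)/x .
\]

\begin{lemma}\label{lem:elem}
The following hold on $E$.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
\item $\dv x=2D$; in particular $x$, $s$ and $\theta$ are regular outside $\{O,T\}$.
\item $\theta^2+\theta=s+a_2$, \ $\tau x=b/x$ \ and \ $\tau\theta=\theta+1$.
\item $(x+u)\cdot\tau(x+u)=u\,(s+u+b/u)$ for every constant $u\neq0$.
\item $x+b/u=(x/u)\cdot\tau(x+u)$ for every constant $u\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
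The polar divisor of $x$ is $2(O)$, and $x$ vanishes only at $T$. This gives (E1). Putting $y=\theta x+b$ in the equation
of $E$ and dividing by $x$, we get
\[
x^2+(\theta^2+\theta+a_2)x+b=0,
\]
which is the first formula of (E2). For a general point $P$, the line of slope $\theta(P)$ through $T$ meets $E$ again in
$P$ and $-(P+T)$. Thus $-(P+T)$ has the same $\theta$ as $P$, and its $x$-coordinate is the other root $b/x(P)$. Negation
$(x,y)\mapsto(x,y+x)$ fixes $x$ and adds $1$ to $\theta$, and (E2) follows. Both (E3) and (E4) are immediate from
$\tau(x+u)=b/x+u$.
\end{proof}

In these coordinates $\varphi=(s,\ s\theta+b/x)$. Indeed, by (E2) the second entry $Y$ satisfies $Y^2+sY=s^3+a_2s^2+b$.
The resulting map $E\to E'$ has degree $2$ and its fibre over $O$ is $\{O,T\}$, so it is a separable isogeny with this
kernel.

\subsection{Cyclic algebras and local symbols}\label{subsec:symbols}
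Let $\eta$ be a character of $G_F$ and $M$ a discrete $G_F$-module, written multiplicatively. An invariant element
$u\in M$ defines the $2$-cocycle
\[
\{\eta,u\}\colon(\sigma,\rho)\longmapsto u^{\eta(\sigma)\eta(\rho)} .
\]
We call $m,\tilde m\in M$ \emph{$\eta$-conjugate} if each $\sigma$ with $\eta(\sigma)=0$ fixes both and each $\sigma$ with
$\eta(\sigma)=1$ interchanges them; they may be equal. The next lemma is our only computation with cochains.

\begin{lemma}\label{lem:cob}
If $m$ and $\tilde m$ are $\eta$-conjugate, the coboundary of $\sigma\mapsto m^{\eta(\sigma)}$ is $\{\eta,m\tilde m\}$.
\end{lemma}

\begin{proof}
Its value at $(\sigma,\rho)$ is $m^{\eta(\rho)}m^{-\eta(\rho)}=1$ if $\eta(\sigma)=0$, and
$\tilde m^{\eta(\rho)}m^{\eta(\rho)-1}m=(m\tilde m)^{\eta(\rho)}$ if $\eta(\sigma)=1$.
\end{proof}

For $M=\Fs{}^\times$ the class of $\{\eta,u\}$ in $\Br F$ is that of the cyclic algebra, denoted $(\eta,u)$.

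\begin{fact}[{norm criterion, \cite[XIV, \S1]{Se}}]\label{fact:norm}
The symbol $(\eta,u)$ is bi-additive, hence killed by $2$. It is zero exactly when $u$ is a norm from the field cut out by
$\eta$, that is, when $u$ is the product of two $\eta$-conjugate elements of $\Fs{}^\times$.
\end{fact}

\begin{fact}[{Albert--Brauer--Hasse--Noether, \cite[Thm.~8.1.17]{NSW}}]\label{fact:ABHN}
A class in $\Br K$ that is zero in every $\Br K_v$ is zero. The local invariants of any class in $\Br K$ have sum zero.
\end{fact}

\begin{fact}[{Schmid's formula, \cite[XIV, \S5]{Se}}]\label{fact:schmid}
If $\alpha\in K_v$ represents $\eta$ and $u\in K_v^\times$, then
$\inv_v(\eta,u)=\Tr_{k_v/\F_2}\Res_v(\alpha\,du/u)$. In particular $(\eta,u)=0$ if $\alpha$ is integral and $u$ is a unit.
\end{fact}

\section{The homogeneous-space pairing}\label{sec:pairing}

\begin{definition}[{\cite[\S3.1]{PS}}]\label{def:PS}
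Let $a,a'\in\Sha(E/K)$, and let $X$ be a torsor of class $a$, so that $\Pic^0(X_{\Ks})=E(\Ks)$. Take a $1$-cochain $A$ of
divisors of degree $0$ on $X_{\Ks}$ whose divisor classes form a cocycle representing $a'$. Take a cocycle
$\Phi\in Z^2(G_K,\Ks(X)^\times)$ whose divisor is the coboundary of $A$. For each $v$, the class of $\Phi_v$ in
$H^2(G_v,\Kvs(X)^\times)$ comes from a class $o_v\in\Br K_v$, and
\[
\langle a,a'\rangle=\sum_v\inv_v(o_v).
\]
\end{definition}

Any $A$ and $\Phi$ with these properties may be used. The class $o_v$ is determined by $\Phi$: if a cocycle of constants
is the coboundary of a cochain of functions, we can evaluate these finitely many functions at a point of the infinite set
$X(K_v)$ away from their zeros and poles, and obtain a cochain of constants with the same coboundary.

\section{The explicit formula}\label{sec:main}
Fix $\chi,\chi'\in\Sel^\varphi(E/K)$ and put $\psi=\chi+\chi'$.

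\subsection{The torsors}\label{subsec:torsor}
For $\eta\in\Sel^\varphi(E/K)$, the class $\iota(\eta)$ is represented by the twist $X_\eta$ of $E$ on whose points,
divisors and functions $\sigma$ acts by $\sigma^*=\tau^{\eta(\sigma)}\sigma$. Divisor classes of degree $0$ are identified
with points of $E$ by summation. We have
\[
X_\eta(K_v)=\{P\in E(\Kvs):\ \sigma P=P+\eta(\sigma)T\ \text{ for all }\sigma\in G_v\}.
\]
By the definition of the Kummer map, this is the preimage under $\varphi$ of
$\{R\in E'(K_v):\delta_\varphi(R)=\eta_v\}$. It is therefore non-empty, and it is a coset of the infinite group $E(K_v)$.
For $P\in X_\eta(K_v)\smallsetminus\{O,T\}$, (E2) shows that
\begin{equation}\label{eq:xconj}
x(P)\text{ and }b/x(P)\text{ are $\eta_v$-conjugate, and hence }(\eta_v,b)=0 .
\end{equation}
As $P$ varies, $s(P)=x(\varphi P)$ takes infinitely many values in $K_v$.

We write $X=X_\chi$. Since $\tau$ commutes with the Galois action, a function or divisor $m$ over $\Ks$ or $\Kvs$
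satisfies
\begin{equation}\label{eq:twist}
\sigma m=\tau^{\chi'(\sigma)}m\ \text{ for all }\sigma\quad\Longrightarrow\quad
m\text{ and }\tau m\text{ are $\psi$-conjugate on }X .
\end{equation}

\subsection{The norm element}
By \eqref{eq:xconj} and Fact~\ref{fact:ABHN}, $(\chi',b)=0$ in $\Br K$. By Fact~\ref{fact:norm}, $b$ is the product of two
$\chi'$-conjugate elements $\beta$ and $b/\beta$. The sum $t$ of two such elements is Galois invariant. This proves
Theorem~\ref{thm:main}(a). We fix any such $\beta$ and put $f=s+t$, a $K$-rational function on $X$.

\subsection{The norm identity}

\begin{proposition}\label{prop:norm}
Let $P'\in X_{\chi'}(K_v)\smallsetminus\{O,T\}$, and let $\xi,\theta',s'$ be the values of $x,\theta,s$ at $P'$. Assume that
$c:=\xi+b/\beta$ is non-zero, as is the case when $s'\neq t$. Put
\[
z=c\,(\theta+\theta')\,\frac{x+\beta}{x+\xi}\in\Kvs(X)^\times,\qquad g=\beta\xi+\frac{b^2}{\beta\xi}.
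\]
Then $g\in K_v^\times$ and $(\chi'_v,g)=0$, the functions $z$ and $\tau z$ are $\psi_v$-conjugate on $X$, and
\begin{equation}\label{eq:key}
z\cdot\tau z=gf .
\end{equation}
\end{proposition}

\begin{proof}
An element $\sigma\in G_v$ with $\chi'(\sigma)=0$ fixes $\beta,\xi,\theta'$. One with $\chi'(\sigma)=1$ sends them to
$b/\beta$, $b/\xi$, $\theta'+1$, by (E2). So $c$ and $b/\xi+\beta=c\beta/\xi$ are $\chi'_v$-conjugate. Their product is
$c^2\beta/\xi=g$, whence $g\in K_v^\times$ and $(\chi'_v,g)=0$. If $\chi'(\sigma)=1$, then by (E2) and (E4)
\[
\sigma z=\frac{c\beta}{\xi}\cdot\tau(\theta+\theta')\cdot\frac{(x/\beta)\,\tau(x+\beta)}{(x/\xi)\,\tau(x+\xi)}=\tau z,
\]
so \eqref{eq:twist} applies to $z$. Finally $(\theta+\theta')\cdot\tau(\theta+\theta')=\wp(\theta)+\wp(\theta')=s+s'$ by
(E2), and (E3) gives
\[
z\cdot\tau z=c^2\,(s+s')\,\frac{\beta\,(s+t)}{\xi\,(s+s')}=gf .\qedhere
\]
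\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{subsec:proof}
\begin{proof}
By \S\ref{subsec:torsor}, the points $R_v$ allowed in the theorem are the $\varphi(P)$ with
$P\in X(K_v)\smallsetminus\{O,T\}$ and $s(P)\neq t$, and such $P$ exist. For them $f(P)=x(R_v)+t\neq0$.

\emph{Step 1: the lift.} Put $\Delta=\dv(x+\beta)-D$. Since $\tau D=-D$, we obtain from (E1), (E4) and (E3)
\[
\tau\Delta=\dv(x+b/\beta)-D,\qquad\Delta+\tau\Delta=\dv f .
\]
By the first equality and \eqref{eq:twist}, $\Delta$ and $\tau\Delta$ are $\psi$-conjugate on $X$. Also $D$ and $-D$ are
$\chi$-conjugate on $X$. Lemma~\ref{lem:cob}, applied to each summand, shows that the cochain
\[
A_\sigma=\psi(\sigma)\Delta+\chi(\sigma)D
\]
has coboundary $\dv\{\psi,f\}$. Both $\Delta$ and $D$ have class $T=-T$, so $A_\sigma$ has class $\chi'(\sigma)T$. We may
thus take $\Phi=\{\psi,f\}$ in Definition~\ref{def:PS}.

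\emph{Step 2: the local classes.} Let $P'$ be any point as in Proposition~\ref{prop:norm}. By \eqref{eq:key} and
Lemma~\ref{lem:cob}, the cocycle $\{\psi_v,gf\}=\{\psi_v,g\}\,\Phi_v$ is a coboundary. As symbols are killed by $2$ and
$(\chi'_v,g)=0$, this gives
\begin{equation}\label{eq:ov}
o_v=(\psi_v,g)=(\chi_v,g).
\end{equation}
Now let $R_v=\varphi(P)$ be given, and choose $P'$ with $s'\notin\{t,s(P)\}$. Then $\xi$ differs from $x(P)$ and from
$b/x(P)$, so $z$ and $\tau z$ are regular at $P$. Because $P\in X(K_v)$, their values at $P$ are again
$\psi_v$-conjugate, and the product of these values is $gf(P)\neq0$. Hence $(\psi_v,gf(P))=0$, that is,
\begin{equation}\label{eq:term}
\bigl(\psi_v,\ x(R_v)+t\bigr)=(\psi_v,g)=o_v .
\end{equation}
In particular the left side does not depend on $R_v$.

\emph{Step 3: finiteness.} By \eqref{eq:ov}, $o_v=0$ if $\psi_v=0$ or $\chi_v=0$. If $\chi'_v=0$, then $\beta\in K_v$ and
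$\psi_v=\chi_v$. In that case $x(P)+\beta$ and $b/x(P)+\beta$ are $\chi_v$-conjugate by \eqref{eq:xconj}, and their
product is $\beta f(P)$ by (E3). So \eqref{eq:term} gives
\begin{equation}\label{eq:split}
o_v=(\chi_v,\beta)\qquad\text{if }\chi'_v=0 .
\end{equation}
Let $\alpha,\alpha'\in K$ represent $\chi,\chi'$. For all but finitely many $v$, the elements $\alpha,\alpha'$ are integral
at $v$ and $\beta$ is a unit above $v$. At such a place $\chi_v$ and $\chi'_v$ are unramified. Since $K_v$ has only one
unramified quadratic extension, one of $\psi_v,\chi_v,\chi'_v$ is zero. In the first two cases we have seen that
$o_v=0$, and in the third this follows from \eqref{eq:split} and Fact~\ref{fact:schmid}.

Summing the invariants of \eqref{eq:term} over $v$ gives the first formula of the theorem, and Fact~\ref{fact:schmid}
turns it term by term into the second.
\end{proof}

\section{The Weil-pairing form}\label{sec:W}

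\subsection{Proof of Theorem~\ref{thm:W}}
\begin{proof}
A square root of an element of $K_v$ is purely inseparable over $K_v$. So $K_v^\times/K_v^{\times2}$ injects into
$\Kvs{}^\times/\Kvs{}^{\times2}$, and $g_v$ is unique if it exists. By \eqref{eq:term} it remains to exhibit $g_v$ and to
check that $o_v=(\chi_v,g_v)$.

If $P'=P'_v$ satisfies the hypotheses of Proposition~\ref{prop:norm}, then $g=c^2\beta/\xi$ shows that $g_v=[g]$, and the
claim is \eqref{eq:ov}. Two degenerate cases remain; in both we use $(\chi_v,b)=0$, from \eqref{eq:xconj}. If
$P'\in\{O,T\}$, then $\chi'_v=0$ and $g_v$ is $[\beta]$ or $[\beta b]$, so the claim is \eqref{eq:split}. If
$\xi=b/\beta$, then $g_v=[b]$ and $s'=t$. Here $f=s+s'$ is the product of $\theta+\theta'$ and $\tau(\theta+\theta')$, which
are $\psi_v$-conjugate by \eqref{eq:twist}. So $o_v=0=(\chi_v,g_v)$.
\end{proof}

\subsection{Comparison with Kramer's pairing}
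We use Kramer's definition \cite[\S\S1, 3]{Kr} in the normalisation of \cite[\S7.4]{Sh}. Let $H_v$ be the quotient of the
group $K_v^\times\times bK_v^2$, whose second factor is additive, by the subgroup of pairs
\[
\bigl(n,\ \wp(bq^2/n)\bigr),\qquad p,q\in K_v,\quad n=p^2+bq^2\neq0 .
\]
Represent $\chi'$ by an element $be^2$ with $e\in K$. For each $v$ take a point of $E'(K_v)$ with Kummer class $\chi'_v$
and $x$-coordinate $s'\neq0$, and take $l_v\in K_v^\times$ such that $(s',b/s'^2)=(l_v,be^2)$ in $H_v$. Then
\[
U_\alpha(\chi,\chi')=\sum_v\inv_v(\chi_v,l_v),
\]
and this sum is independent of the choices \cite[Prop.~3.3]{Kr}. The computation of $l_v$ below follows
\cite[Prop.~7.15(i)]{Sh}.

\begin{proof}[Proof of Corollary~\ref{cor:kramer}]
We can choose $\beta$ with $\beta^2\neq b$, so that $t\neq0$: if $\chi'=0$ any element of $K^\times$ is allowed, and
otherwise $\beta$ may be multiplied by any element of norm $1$. Since $b/\beta=\beta+t$, we have
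$\sigma(\beta/t)=\beta/t+\chi'(\sigma)$ and $\wp(\beta/t)=b/t^2$. We may therefore take $e=1/t$.

At a place $v$, choose $P'$ in Proposition~\ref{prop:norm} with $s'\notin\{0,t\}$, and use the point $\varphi(P')$ in
Kramer's definition. From $g=\beta\xi+(\beta+t)(\xi+s')$ we get
\[
h:=\frac g{ts'}=\frac\beta t+\frac\xi{s'}+1\in K_v^\times,\qquad\wp(h)=bq^2\quad\text{for}\quad q=\frac1t+\frac1{s'} .
\]
For $p=h$ we find $n=h$ and $bq^2/n=h+1$, so the pair $(h,bq^2)$ is trivial in $H_v$. Multiplying $(s',b/s'^2)$ by it
gives $(g/t,b/t^2)$, and we may take $l_v=g/t$. As $t\in K^\times$, Fact~\ref{fact:ABHN} and Theorem~\ref{thm:W} give
\[
U_\alpha(\chi,\chi')=\sum_v\inv_v(\chi_v,g_v)=\langle\iota(\chi),\iota(\chi')\rangle .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M.~van Beek and T.~Fisher, \emph{Computing the Cassels--Tate pairing on $3$-isogeny Selmer groups via cubic
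norm equations}, Acta Arith. \textbf{185} (2018), 367--396.

\bibitem{Ca} J.~W.~S. Cassels, \emph{Arithmetic on curves of genus $1$. IV. Proof of the Hauptvermutung}, J. Reine Angew.
Math. \textbf{211} (1962), 95--112.

\bibitem{Ca98} J.~W.~S. Cassels, \emph{Second descents for elliptic curves}, J. Reine Angew. Math. \textbf{494} (1998),
101--127.

\bibitem{Fi} T.~Fisher, \emph{Higher descents on an elliptic curve with a rational $2$-torsion point}, Math. Comp.
\textbf{86} (2017), 2493--2518.

\bibitem{FSS} T.~Fisher, E.~F. Schaefer and M.~Stoll, \emph{The yoga of the Cassels--Tate pairing}, LMS J. Comput. Math.
\textbf{13} (2010), 451--460.

\bibitem{Kr} K.~Kramer, \emph{Two-descent for elliptic curves in characteristic two}, Trans. Amer. Math. Soc.
\textbf{232} (1977), 279--295.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

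\bibitem{PS} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2)
\textbf{150} (1999), 1109--1149.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{Sh} A.~Shukla, \emph{An explicit Cassels--Tate pairing in characteristic $2$ and the parity of $2$-Selmer
ranks}, preprint (2026), arXiv:2611.27040.

\bibitem{Si} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106},
Springer, 2009.

\bibitem{Ta} J.~Tate, \emph{Duality theorems in Galois cohomology over number fields}, Proc. Internat. Congr. Math.
(Stockholm, 1962), Inst. Mittag-Leffler, 1963, 288--295.

\end{thebibliography}

\end{document}
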